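\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Effective fronts for measurable speeds]{Effective fronts of Eikonal equations with measurable periodic speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran and Yu asked whether every centrally symmetric convex body in the plane is the effective front of a bounded measurable periodic speed. We show that the answer is no: a centrally symmetric polygon is such a front if and only if at least two pairs of its opposite vertices are rational. On the other hand, a body is a front as soon as the boundary of its polar is not exhausted by segments, in particular if its own boundary is $C^1$. The obstruction comes from averaging subsolutions, and the speeds are built along a growing periodic network.
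\end{abstract}
\maketitle

\section{Introduction}
Flames, growing crystals and light waves in a periodic medium are commonly modelled by the equation $u_t+a(x/\e)|Du|=0$, where $a$ is the local speed. Seen from far away, the region reached from a point is a dilate of a centrally symmetric convex body $D_a$, the \emph{effective front}. Its support function is the effective Hamiltonian of Lions, Papanicolaou and Varadhan \cite{lpv}, and in geometric language it is the unit ball of the stable norm of the metric $|dx|/a$. The inverse problem asks which bodies occur. Since the speed in a composite material is discontinuous, bounded measurable speeds are a natural class in which to pose it.

The study of this problem goes back to Hedlund \cite{he}. In dimension at least three, every centrally symmetric polytope with rational vertices is the front of a smooth speed (Babenko and Balacheff \cite{bb}, Jotz \cite{jo}, Jing, Tran and Yu \cite{jty}). In the plane, the front of a smooth speed is strictly convex and has no corner in an irrational direction (Bangert \cite{ba}; see Burago, Ivanov and Kleiner \cite{bik} for higher dimensions). Planar polygonal fronts with rational vertices and continuous speeds were constructed in \cite{jty2}. Tran and Yu \cite{ty} then proved that irrational corners remain impossible for continuous speeds. They asked \cite[Question 3]{ty} whether every centrally symmetric planar convex body becomes realizable if $a$ is only required to lie in $L^\infty$ with a positive essential lower bound.

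There are reasons to expect a positive answer. Isotropic metrics, and even two-phase ones, are dense among symmetric Finsler metrics \cite{bbf,dp}, and in stationary first passage percolation every symmetric convex body is a limit shape \cite{hm}. Density does not decide the question, however, because the front is not continuous under almost everywhere convergence of the speed. To our knowledge the question has remained open, and no restriction on the fronts of measurable speeds was known.

We prove that the answer is negative, and we determine the polygonal fronts completely: \emph{a centrally symmetric polygon is the front of a measurable speed if and only if at least two pairs of its opposite vertices point in rational directions} (Theorems \ref{thm:obs} and \ref{thm:main}). Thus a square centred at the origin with diagonals of irrational slope is not a front, while a hexagon with four rational and two irrational vertices is one. We also prove that \emph{a body is a front whenever the segments in the boundary of its polar do not exhaust the length of that boundary}. This covers all bodies with $C^1$ boundary, and it allows corners in arbitrary directions. The only bodies we leave undecided are those whose polar is bounded, up to a set of zero length, by infinitely many segments.

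Our approach has points in common with the work of Schieborn and Camilli \cite{sc} on Eikonal equations on networks. There the distance of the Hamiltonian is identified with a maximal subsolution, and the theory rests on an asymmetry: a subsolution is constrained along every path, whereas equality is needed along one path only. Our construction of the medium has a similar asymmetry. We keep a family of subsolutions, one for each desired slope, and add one long polygonal path after another to a periodic network. The speed is altered near the edges of the new path so that one member of the family almost solves the one-dimensional Eikonal equation along it. For the obstruction we reverse the convexity argument of Ishii \cite{is}, which gives uniqueness in \cite{sc}: when an average of subsolutions cannot be strict, their gradients must almost agree somewhere.

Several other tools are classical. The distance of a measurable metric is that of De Cecco and Palmieri \cite{dcp} and Camilli and Siconolfi \cite{cs}. The ordering of the translates of a minimizing curve belongs to Aubry--Mather theory \cite{ba}, and subsolutions were used as coordinates in \cite{bik}. Our subsolutions are integrals of Crofton type, as in the solution of Hilbert's fourth problem in the plane \cite{al}, and the piecewise affine perturbations are of the kind used in convex integration \cite{ms}.

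Section \ref{sec:def} contains the definitions, and section \ref{sec:dist} studies the distance and its calibrated curves. The obstruction is proved in section \ref{sec:obs}. Section \ref{sec:states} prepares the local step of the construction, which is carried out in section \ref{sec:real}.

\section{Assumptions and preliminary definitions}\label{sec:def}
Periodic always means $\Z^2$-periodic, and $\T^2=\R^2/\Z^2$. A \emph{body} is a compact convex subset of $\R^2$ with nonempty interior, symmetric about the origin. Its polar is denoted by a superscript $\circ$. A nonzero vector is \emph{rational} if it is a real multiple of a vector of $\Z^2$, and \emph{irrational} otherwise.

\begin{definition}
A \emph{speed} is a periodic measurable function $a$ such that $c:=1/a$ satisfies $\alpha\le c\le\beta$ a.e., for some constants $0<\alpha\le\beta$. A Lipschitz function $u:\R^2\to\R$ is a \emph{subsolution} if
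\begin{equation}\label{eq:sub}
|Du|\le c\qquad\text{a.e. in }\R^2 .
\end{equation}
A function $u$ has \emph{slope} $p$ if $u(x)-p\cdot x$ is periodic.
\end{definition}

\begin{definition}
The \emph{effective Hamiltonian} of a speed $a$ is
\[
\overline H_a(p):=\inf\{\esssup\, a|Du|:\ u\text{ Lipschitz of slope }p\}.
\]
We set $S_a:=\{\overline H_a\le1\}$, and we call $D_a:=S_a^\circ$ the \emph{effective front}.
\end{definition}

\begin{remark}
This is the usual notion for measurable coefficients, see \cite{cs}. It does not depend on the representative of $a$, and for continuous $a$ it agrees with the one in \cite{ty}. By the Arzel\`a--Ascoli theorem and Proposition \ref{prop:dist} i) below, the infimum is attained. Hence $S_a$ is the set of slopes of subsolutions. It is a body lying between the discs of radii $\alpha$ and $\beta$.
\end{remark}

Set $e_\theta:=(\cos\theta,\sin\theta)$ and $w^\perp:=(w_2,-w_1)$, so that $w'\cdot w^\perp=\det(w',w)$. Every planar body $S$ is a zonoid \cite[Section 3.5]{sch}: there is a finite measure $\mu$ on $[0,\pi)$ with
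\begin{equation}\label{eq:zonoid}
\begin{split}
&S=\Big\{\int s(\theta)e_\theta\,d\mu:\ s\text{ Borel},\ |s|\le1\Big\},\\
&N(\xi):=\max_{p\in S}p\cdot\xi=\int|e_\theta\cdot\xi|\,d\mu .
\end{split}
\end{equation}
The length of $\partial S$ is $4\mu([0,\pi))$. An atom $\theta$ of $\mu$ corresponds to two sides of $S$, parallel to $e_\theta$ and of length $2\mu(\{\theta\})$. The points
\[
q_\theta:=e_\theta^\perp/N(e_\theta^\perp)
\]
lie on the boundary of $D=S^\circ$, and $q_\theta$ is a corner of $D$ exactly when $\theta$ is an atom. We write $\mu_d$ for the nonatomic part of $\mu$. Thus $\mu_d\neq0$ means that the segments in $\partial S$ do not exhaust its length.

\section{A distance function for measurable speeds}\label{sec:dist}
Fix a speed $a$ and define
\[
d(x,y):=\sup\{u(y)-u(x):\ u\text{ is a subsolution}\}.
\]
This is a distance, invariant under $\Z^2$, and $\alpha|x-y|\le d(x,y)\le\beta|x-y|$.

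\begin{proposition}\label{prop:dist}\hfill
\begin{itemize}
\item[i)] Locally uniform limits of subsolutions are subsolutions, and so are suprema and infima of families of subsolutions, if they are finite. In particular $d(x,\cdot)$ is the maximal subsolution vanishing at $x$.
\item[ii)] Any two points are joined by a minimizing geodesic of $d$.
\end{itemize}
\end{proposition}
\begin{proof}
The constraint \eqref{eq:sub} on the gradient is convex and closed in $L^2_{loc}$, hence weakly closed. It is also preserved by the maximum and the minimum of two functions. As subsolutions are $\beta$-Lipschitz, a supremum or infimum is a locally uniform limit of finite ones. This proves i).

Let $d_\e(x,y)$ be the infimum of $\sum d(x_i,x_{i+1})$ over chains from $x$ to $y$ with $|x_i-x_{i+1}|\le\e$, and put $u=d_\e(x,\cdot)$. On a disc $B$ of diameter $\e$ we have $u=\inf_{y\in B}\{u(y)+d(y,\cdot)\}$. So $u$ is a subsolution, and $d_\e=d$ for every $\e$. Therefore $d$ has approximate midpoints. Being complete and locally compact, it is geodesic \cite[Sections 2.4, 2.5]{bbi}.
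\end{proof}

A curve $\g:\R\to\R^2$ is \emph{calibrated} by a subsolution $u$ if
\[
u(\g(t))-u(\g(s))=d(\g(s),\g(t))=t-s\qquad\text{for all }s<t .
\]

\begin{proposition}\label{prop:cal}
Every subsolution $u$ of slope $p\in\partial S_a$ calibrates some curve.
\end{proposition}
\begin{proof}
Call $d(x,y)-u(y)+u(x)\ge0$ the defect of a minimizing geodesic from $x$ to $y$. It is additive under subdivision. If geodesics of every length exist with arbitrarily small defect, integer translations and the Arzel\`a--Ascoli theorem give a calibrated curve.

Otherwise there are $0<\e<l$ such that every geodesic of length $l$ has defect at least $\e$. With $\delta=\e/l$ we get $u(y)-u(x)\le(1-\delta)d(x,y)+\e$ for all $x,y$. Put $p'=p/(1-\delta)$. Since $u-p\cdot x$ is bounded, the function
\[
w(x):=\inf_{z\in\Z^2}\{d(z,x)+p'\cdot z\}
\]
is finite. It is a subsolution of slope $p'$, which is impossible for $p\in\partial S_a$.
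\end{proof}

The next proposition carries a subsolution from one end of an irrational side of $S_a$ to the other, changing its gradient only on calibrated curves.

\begin{proposition}\label{prop:side}
Let $[p,p']\subset\partial S_a$ be a segment with $\ell:=p'-p$ irrational, and let $u$ be a subsolution of slope $p$. Then there are a subsolution $u'$ of slope $p'$ and a closed set $M$ such that
\begin{itemize}
\item[i)] $u'-u$ is locally constant outside $M$,
\item[ii)] every point of $M$ lies on a curve calibrated by both $u$ and $u'$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\tilde u$ be any subsolution of slope $p'$. By Proposition \ref{prop:cal}, $(u+\tilde u)/2$ calibrates a curve $\g$, which is then calibrated by both $u$ and $\tilde u$. Adding a constant, we may assume that $\psi_0:=\tilde u-u$ vanishes on $\g$. Then $\psi_0=\ell\cdot z$ on $\g+z$ for $z\in\Z^2$. As $\ell$ is irrational, these translates are pairwise disjoint and $\ell\cdot\Z^2$ is dense in $\R$.

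The vectors $p$ and $\ell$ are independent, and both $\ell\cdot\g(t)$ and $p\cdot\g(t)-t$ are bounded. So $\g$ is a simple curve running from one end of a strip $\{|\ell\cdot x|<C\}$ to the other. By the Jordan curve theorem its complement has two components $\Omega^\pm\supset\{\pm\ell\cdot x\ge C\}$, each with boundary $\g$. We claim that
\begin{equation}\label{eq:nest}
\overline{\Omega^+}+z\subset\Omega^+\qquad\text{if }z\in\Z^2,\ \ell\cdot z>0 .
\end{equation}
The curve $\g$ lies in $\Omega^++z$ or in $\Omega^-+z$. In the first case the connected set $\Omega^-+z$ avoids $\g$ and meets $\Omega^-$, so it is contained in $\Omega^-$. Iteration gives $\Omega^-+nz\subset\Omega^-$ for all $n\ge1$, which is absurd. In the second case the connected set $\overline{\Omega^+}+z$ avoids $\g$ and meets $\Omega^+$, and \eqref{eq:nest} follows.

Define
\[
\psi(x):=\sup\{\ell\cdot z:\ z\in\Z^2,\ x\in\Omega^++z\}.
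\]
This function is finite and has slope $\ell$. Suppose that $\ell\cdot z<\psi(x)<\ell\cdot z'$. By \eqref{eq:nest} and density, $x$ lies in the open set $(\Omega^++z)\cap(\Omega^-+z')$, and on this set $\ell\cdot z\le\psi\le\ell\cdot z'$. Hence $\psi$ is continuous. For the same reasons $\psi=\ell\cdot z$ on $\g+z$.

Let $M$ be the closure of $\g+\Z^2$. Then $\psi=\psi_0$ on $M$, and $\psi$ is constant on every disc disjoint from $M$. Looking at the first and the last point of $M$ on a segment, we see that $\psi$ is Lipschitz. Put $u':=u+\psi$. We have $Du'=D\tilde u$ a.e. on $M$ and $Du'=Du$ a.e. outside $M$, so $u'$ is a subsolution of slope $p'$. Finally, each point of $M$ lies on a locally uniform limit of translates of $\g$. Such a limit is contained in $M$ and is calibrated by $u$ and by $\tilde u$, hence by $u'$.
\end{proof}

\begin{remark}\label{rem:usc}
If $c$ is lower semicontinuous, no such segment exists. Indeed $Du\ne Du'$ on a subset of $M$ of positive measure, because the slopes differ. Take a point $x$ of this subset with $|Du(x)|,|Du'(x)|\le c(x)$, and a curve as in ii) with $\g(0)=x$. Semicontinuity gives $d(x,y)\ge(c(x)-o(1))|x-y|$ as $y\to x$. So any limit point $\zeta$ of $(\g(t)-x)/t$ as $t\downarrow0$ satisfies $|\zeta|\le1/c(x)$ and $Du(x)\cdot\zeta=Du'(x)\cdot\zeta=1$. This forces $Du(x)=Du'(x)$, and we recover the theorem of \cite{ty}. For measurable $c$ this argument breaks down, and irrational sides do occur.
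\end{remark}

\section{An obstruction theorem}\label{sec:obs}
A single irrational side of $S_a$ leads to no contradiction, but a chain of them reaching almost halfway around $\partial S_a$ does.

\begin{theorem}\label{thm:obs}
Let $a$ be a speed such that $D_a$ is a polygon. Then at least two pairs of opposite vertices of $D_a$ are rational.
\end{theorem}
\begin{proof}
The polar $S_a$ is a polygon, and its sides are orthogonal to the vertices of $D_a$. Suppose that the statement fails. Then we can label consecutive vertices $p_0,p_1,\dots,p_m=-p_0$ of $S_a$, with $m\ge2$, so that $p_k-p_{k-1}$ is irrational for $k=2,\dots,m$.

Let $u_1$ be a subsolution of slope $p_1$. For $k=2,\dots,m$ apply Proposition \ref{prop:side} to $u_{k-1}$, obtaining a subsolution $u_k$ of slope $p_k$ and a set $M_k$. Put $u_0:=-u_m$, a subsolution of slope $p_0$, and
\[
w_k:=\frac{u_0+\dots+u_k}{k+1},\qquad \lambda_k:=\esssup\, a|Dw_k|\le1 .
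\]
We prove by induction that $\lambda_k=1$ for $1\le k\le m$. This holds for $k=1$, since the slope of $w_1$ lies on $\partial S_a$.

Assume $\lambda_{k-1}=1$ and let $\delta>0$. Almost everywhere we have
\begin{equation}\label{eq:var}
|Dw_{k-1}|^2+\frac1k\sum_{i<k}|Du_i-Dw_{k-1}|^2=\frac1k\sum_{i<k}|Du_i|^2\le c^2 .
\end{equation}
Hence there is a set $E$ of positive measure on which $u_0,\dots,u_k$ are differentiable and
\begin{equation}\label{eq:close}
|Dw_{k-1}|\ge c-\delta,\qquad |Du_i-Du_{k-1}|\le\delta\quad\text{for all }i<k .
\end{equation}

\emph{Case 1: $E$ does not meet $M_k$.} On $E$ we have $Du_k=Du_{k-1}$, and therefore $|Dw_k-Dw_{k-1}|\le\delta$. It follows that $\lambda_k\ge1-2\delta/\alpha$.

\emph{Case 2: there is a point $x\in E\cap M_k$.} Let $\g$ be calibrated by $u_{k-1}$ and $u_k$, with $\g(0)=x$. We have $|\g(t)-x|\le t/\alpha$ for $t>0$. By \eqref{eq:close} and the differentiability of $u_i-u_{k-1}$ at $x$,
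\[
u_i(\g(t))-u_i(x)\ge t-\delta t/\alpha-o(t)\qquad\text{as }t\downarrow0
\]
for all $i<k$. The same holds for $i=k$ by calibration, hence also for $w_k$. On the other hand $w_k/\lambda$ is a subsolution for every $\lambda>\lambda_k$, so that
\[
w_k(\g(t))-w_k(x)\le\lambda_k\,d(x,\g(t))=\lambda_kt .
\]
It follows that $\lambda_k\ge1-\delta/\alpha$.

Letting $\delta\to0$ completes the induction. But $u_0+u_m=0$, so $\lambda_m\le(m-1)/(m+1)$. This is a contradiction.
\end{proof}

\begin{remark}
Isotropy has played no role. The proofs in sections \ref{sec:dist} and \ref{sec:obs} apply to any periodic measurable Riemannian metric comparable to the Euclidean one, with \eqref{eq:var} written in the dual scalar product at $x$. So the excluded polygons are not stable unit balls of such metrics either.
\end{remark}

\section{Stable families of states}\label{sec:states}
In this section and the next we fix a body $S$, with measure $\mu$ and polar $D$, in one of the following two situations.
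\begin{itemize}
\item[(P)] $D$ is a polygon with at least two pairs of rational vertices. Then $\Theta$ denotes the set of atoms of $\mu$, and $R\subset\Theta$ consists of two angles $\theta$ with $q_\theta$ rational.
\item[(C)] $\mu_d\ne0$. Then $\Theta:=[0,\pi)$ and $R:=\emptyset$.
\end{itemize}
The subsolutions will have the form $\int s(\theta)\phi_\theta\,d\mu$, where $\phi_\theta$ has slope $e_\theta$. We first describe the values allowed for the family of gradients $(D\phi_\theta)$.

\begin{definition}
A \emph{state} is a bounded Borel map $v:\Theta\to\R^2$ such that $\det(v_\theta,v_{\theta'})>0$ whenever $\theta<\theta'$ and $v_\theta,v_{\theta'}\ne0$. The \emph{initial state} is $e=(e_\theta)$.
\end{definition}

For $v\in L^1(\mu;\R^2)$ and a unit vector $\zeta$ we set
\[
T(v,\zeta):=\int|v_\theta\cdot\zeta|\,d\mu,\qquad
\|v\|:=\max_{|\zeta|=1}T(v,\zeta)=\max_{|s|\le1}\Big|\int s(\theta)v_\theta\,d\mu\Big| .
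\]
Averaging over $\zeta$ gives
\begin{equation}\label{eq:norms}
\frac2\pi\int|v_\theta|\,d\mu\le\|v\|\le\int|v_\theta|\,d\mu .
\end{equation}
If $v$ is a state and $v_{\theta_0}\ne0$, we use the positively oriented frame $(\xi,\nu)$ and the components given by
\begin{equation}\label{eq:frame}
\nu:=\frac{v_{\theta_0}}{|v_{\theta_0}|},\quad\xi:=\nu^\perp,\quad A_\theta:=v_\theta\cdot\xi,\quad B_\theta:=v_\theta\cdot\nu .
\end{equation}
Where $v_\theta\ne0$, the component $A_\theta$ has the sign of $\theta_0-\theta$. Hence
\begin{equation}\label{eq:T}
\int\sgn(\theta_0-\theta)\,v_\theta\cdot\xi\,d\mu=T(v,\xi).
\end{equation}
For a function $g:\Theta\to\R$ and $\omega\in\R^2$, we write $v+g\omega$ for the map $\theta\mapsto v_\theta+g_\theta\omega$.

\begin{definition}\label{def:stable}
A set $\cO$ of states containing $e$ is \emph{stable} if the following holds.
\begin{itemize}
\item[i)] There are constants $0<\alpha\le\beta$ with $\alpha\le\|v\|\le\beta$ for all $v\in\cO$.
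\item[ii)] Let $v\in\cO$ and $v_{\theta_0}\ne0$, and assume $v=e$ if $\theta_0\in R$. For every $\e>0$ there is a bounded Borel function $g$ such that
\[
v+g\nu\in\cO,\qquad\|v+g\nu\|\le(1+\e)T(v,\xi),
\]
and $v+g\omega\in\cO$ for all sufficiently small $\omega\in\R^2$.
\end{itemize}
\end{definition}

Condition ii) lets us change the normal components so that $\xi$ becomes almost the most expensive direction. The difficulty is to keep the lower bound in i) when this is repeated indefinitely.

\begin{proposition}\label{prop:P}
In situation \textup{(P)} there is a stable set of states.
\end{proposition}
\begin{proof}
Let $m=\#\Theta$. Fix a large $\Lambda_0>1$ and put $\Lambda_{j+1}=2\Lambda_j^4$. For $0\le j<m$ let $\cO_j$ consist of the states with exactly $j$ zero entries which do not vanish at both points of $R$, and whose nonzero entries satisfy
\[
\Lambda_j^{-1}<|v_\theta|<\Lambda_j,\qquad\det(v_\theta,v_{\theta'})>\Lambda_j^{-1}\quad(\theta<\theta').
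\]
We take $\Lambda_0$ so large that $e\in\cO_0$. The union $\cO$ of these sets satisfies i) by \eqref{eq:norms}.

Let $v\in\cO_j$ and $\theta_0$ be as in ii), and write $\Lambda=\Lambda_j$. Let $\Theta'$ be the set of $\theta\ne\theta_0$ with $v_\theta\neq0$. It contains a point of $R$, because $v=e$ when $\theta_0\in R$. For $\theta\in\Theta'$ we have $|A_\theta|>\Lambda^{-2}$ and $|B_\theta/A_\theta|<\Lambda^3$. Let $\bar\sigma$ be the mean of these ratios with weights $\mu(\{\theta\})|A_\theta|$. Define
\[
v'_\theta:=A_\theta\,\xi+\frac{B_\theta-\bar\sigma A_\theta}{2\Lambda^3}\,\nu\quad(\theta\in\Theta'),\qquad v'_\theta:=0\quad(\theta\notin\Theta').
\]
Then $v'=v+g\nu$, with $g_\theta=0$ wherever $v_\theta=0$. On $\Theta'$ we have $|v'_\theta\cdot\nu|\le|A_\theta|$, and the determinants are divided by $2\Lambda^3$. Thus $v'\in\cO_{j+1}$.

The vectors $\mu(\{\theta\})\sgn(A_\theta)v'_\theta$ make angles at most $\pi/4$ with $\xi$, so their scalar products are nonnegative. Their sum is $T(v,\xi)\xi$ by the choice of $\bar\sigma$, and changing some of their signs cannot lengthen it. Hence $\|v'\|=T(v,\xi)$. Finally $v+g\omega\in\cO_j$ for small $\omega$, since the zero entries stay zero and the defining inequalities are strict.
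\end{proof}

In situation (C) a state may be modified arbitrarily many times. We therefore bend the boundary of its zonoid onto a circle, and use the fact that further bending cannot shorten the curved part.

\begin{proposition}\label{prop:C}
In situation \textup{(C)} there is a stable set of states.
\end{proposition}
\begin{proof}
Extend $\mu$ with period $\pi$, and extend maps $v$ by $v_{\theta+\pi}=-v_\theta$. The condition defining a state can then be checked on any half-open interval of length $\pi$. For $v\in L^1(\mu;\R^2)$ and a unit vector $\zeta$ put
\[
P_\theta(v):=\int_{(\theta-\pi,\theta)}v\,d\mu,\qquad
L(v,\zeta):=\int_\Theta|v_\theta\cdot\zeta|\Big(1-\frac{(P_\theta(v)\cdot\zeta)^2}{T(v,\zeta)^2}\Big)^{-1/2}d\mu_d .
\]
Note that $|P_\theta(v)\cdot\zeta|\le T(v,\zeta)$. The integrand takes values in $[0,\infty]$ and is understood to be $0$ where $v_\theta\cdot\zeta=0$. We set $L(v,\zeta)=0$ if $T(v,\zeta)=0$.

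Convergence of $v$ in $L^1$ implies uniform convergence of $P_\theta$ and $T$. By Fatou's lemma $L$ is jointly lower semicontinuous, and by compactness of the circle so is
\[
\Pi(v):=\inf_{|\zeta|=1}L(v,\zeta).
\]
Moreover $\Pi(e)\ge\min_\zeta\int_\Theta|e_\theta\cdot\zeta|\,d\mu_d>0$. Choose $\beta>\|e\|$ and $\alpha>0$ so small that $e$ belongs to the open subset
\[
\cU:=\{v:\ \alpha<\|v\|<\beta,\ \Pi(v)>\pi\alpha/2\}
\]
of $L^1(\mu;\R^2)$. Let $\cO$ be the set of states in $\cU$. We have to check ii). Let $v\in\cO$ and $v_{\theta_0}\ne0$, and write $T=T(v,\xi)$. This number is positive because $L(v,\xi)>0$.

\emph{Bending onto a circle:} On $I:=(\theta_0-\pi,\theta_0)$ we have $A_\theta>0$ wherever $v_\theta\neq0$, and on this set $\sigma_\theta:=B_\theta/A_\theta$ is strictly increasing. For an initial subinterval $J\subset I$ put
\[
x_J:=-T+2\int_JA_\theta\,d\mu\in[-T,T].
\]
Let $x^-_\theta$ and $x^+_\theta$ be the values for $J=(\theta_0-\pi,\theta)$ and $J=(\theta_0-\pi,\theta]$. If $\theta$ is not an atom, both equal $P_\theta(v)\cdot\xi$.

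Let $y(x):=-\sqrt{T^2-x^2}$, and let $m_\theta$ be the mean of $y'$ over $[x_\theta^-,x_\theta^+]$, or its value if this interval is a point. Since $y$ is convex, $m_\theta$ is nondecreasing. Spread the mass of each atom of the measure $2A\,d\mu$ uniformly over its interval. The image of this measure is then Lebesgue measure on $[-T,T]$. Hence $m\in L^1(A\,d\mu)$ and $2\int_JAm\,d\mu=y(x_J)$.

Define $v^*_\theta:=A_\theta(\xi+m_\theta\nu)$ on $I$, and $v^*_{\theta_0}:=0$. Then
\begin{equation}\label{eq:circle}
\int_Jv^*d\mu-\int_{I\setminus J}v^*d\mu=x_J\,\xi+y(x_J)\,\nu ,
\end{equation}
which is a vector of length $T$. For any $\zeta$ the sign of $v^*_\theta\cdot\zeta$ changes at most once on $I$. So \eqref{eq:circle} gives $T(v^*,\zeta)\le T$, with equality for $\zeta=\xi$. Thus $\|v^*\|=T\le\|v\|<\beta$. Since $1+y'(x)^2=(1-x^2/T^2)^{-1}$, we also have
\begin{equation}\label{eq:length}
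\int_I|v^*_\theta|\,d\mu_d=L(v,\xi)\ge\Pi(v)>\pi\alpha/2 .
\end{equation}
In particular $\|v^*\|>\alpha$ by \eqref{eq:norms}.

By \eqref{eq:circle}, for $\mu_d$-a.e. $\theta\in I$ the vector $P^*_\theta:=P_\theta(v^*)$ has length $T$ and is orthogonal to $v^*_\theta$. Therefore, for every unit vector $\zeta$,
\[
|v_\theta^*\cdot\zeta|=|v^*_\theta|\Big(1-\frac{(P_\theta^*\cdot\zeta)^2}{T^2}\Big)^{1/2}.
\]
As $T(v^*,\zeta)\le T$, the integrand of $L(v^*,\zeta)$ is at least $|v_\theta^*|$, except where $P^*_\theta=\pm T\zeta$. On the exceptional set $x^-_\theta$ takes at most two values, so this set is null for $A\,d\mu_d$. By \eqref{eq:length} we obtain $\Pi(v^*)\ge\Pi(v)$. Hence $v^*\in\cU$.

\emph{Approximation by a state:} Where $A_\theta>0$, the number $m_\theta$ is a nondecreasing function of $\sigma_\theta$. Truncate this function and extend it monotonically to $\R$. It is then a bounded pointwise limit of nondecreasing piecewise linear functions which are constant near $\pm\infty$. Adding a small multiple of the arctangent, we find a bounded, Lipschitz, strictly increasing function $h$, with $\sigma h'(\sigma)$ bounded, for which
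\[
\int_IA_\theta\,|h(\sigma_\theta)-m_\theta|\,d\mu
\]
is as small as we wish. Define
\[
G(A\xi+B\nu):=A\,h(B/A)-B\quad(A\ne0),\qquad G(B\nu):=-B .
\]
The function $G$ is Lipschitz on $\R^2$, and $G(\lambda w)=\lambda G(w)$ for all real $\lambda$. Put $g_\theta:=G(v_\theta)$.

The map $v+g\nu$ vanishes at $\theta_0$, and at the points of $I$ where $v_\theta\neq0$ it equals $A_\theta(\xi+h(\sigma_\theta)\nu)$. It is a state because $h$ is strictly increasing, and it is as close to $v^*$ in $L^1$ as we wish. So we can arrange that it lies in $\cO$ and has norm at most $(1+\e)T$.

For small $\omega$, the maps $w\mapsto w+tG(w)\omega$, $0\le t\le1$, are homeomorphisms of $\R^2$ commuting with multiplication by real numbers. They send independent vectors to independent vectors, and by continuity in $t$ they preserve the sign of the determinant. Thus $v+g\omega$ is a state. It tends to $v$ in $L^1$ as $\omega\to0$, so it belongs to $\cO$ for small $\omega$.
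\end{proof}

\section{Realization of effective fronts}\label{sec:real}
Fix a stable set $\cO$ with constants $\alpha,\beta$. Let $\Gamma$ be the union of the lines $\R q_\theta+z$ with $\theta\in R$ and $z\in\Z^2$. In situation (P) its projection to $\T^2$ is a network made of two closed curves, and in situation (C) it is empty. No modification will touch $\Gamma$.

\begin{definition}
A \emph{configuration} is a family of functions
\[
\phi_\theta(x)=e_\theta\cdot x+\sum_j g^j_\theta\,\chi_j(x),\qquad\theta\in\Theta,
\]
where the sum is finite, the $g^j$ are bounded and Borel, and the $\chi_j$ are continuous, periodic and zero near $\Gamma$. We require the $\chi_j$ to be affine on the triangles of a locally finite periodic triangulation whose edges cover $\Gamma$. On each triangle, $(D\phi_\theta)_{\theta\in\Theta}$ must belong to $\cO$. We denote its norm by $c_\phi$, so that $\alpha\le c_\phi\le\beta$.
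\end{definition}

For a Borel function $s$ with $|s|\le1$, the function $u_s:=\int s(\theta)\phi_\theta\,d\mu$ satisfies
\begin{equation}\label{eq:us}
|Du_s|\le c_\phi\ \text{ a.e.},\qquad u_s\text{ has slope }\int s(\theta)e_\theta\,d\mu .
\end{equation}
By \eqref{eq:zonoid}, every point of $S$ is thus the slope of a subsolution for the speed $1/c_\phi$. The next proposition adds one path to the network, and this path rules out slopes lying too far beyond one supporting line of $S$.

\begin{proposition}\label{prop:step}
Let $\phi$ be a configuration, $\theta_0\in\Theta$ and $0<\e<1$. There are a configuration $\phi'$ and a number $\delta>0$ such that
\begin{itemize}
\item[i)] $\phi'=\phi$ outside a closed periodic set of measure less than $\e$ in $\T^2$,
\item[ii)] if $a=1/c$ is a speed with $c\le\beta$ and $\|c-c_{\phi'}\|_{L^1(\T^2)}\le\delta$, then $p\cdot q_{\theta_0}\le1+2\e$ for all $p\in S_a$.
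\end{itemize}
\end{proposition}
\begin{proof}
\emph{The path:} Choose a value not taken by $\phi_{\theta_0}$ at any vertex of the triangulation. The corresponding level set is a nonempty disjoint union of polygonal curves without endpoints. It crosses the edges transversally and meets only triangles whose state has $v_{\theta_0}\ne0$. In such a triangle it has the direction $\xi$ of \eqref{eq:frame}. These directions orient it consistently, since $\phi_{\theta_0}$ increases to their left.

Let $\g$ be one of these curves. If $\theta_0\in R$, we choose the value so close to $0$ that $\g$ can be taken to be a straight line near $\Gamma$, along which all the $\chi_j$ vanish. All triangles crossed by $\g$ then have state $e$. In either case Definition \ref{def:stable} ii) applies in every triangle crossed by $\g$. In particular $T(v,\xi)\ge\alpha/2$ there.

Let $u=u_s$ with $s(\theta)=\sgn(\theta_0-\theta)$, and let $p_0$ be its slope. By \eqref{eq:T}, $u$ increases along $\g$ at the rate $T(v,\xi)$ per unit length. So $\g$ is not closed, and we can parametrize it on $[0,\infty)$, starting on an edge, so that $u(\g(t))-u(\g(0))=t$. Then $e_{\theta_0}\cdot\g(t)$ and $p_0\cdot\g(t)-t$ are bounded. Since $e_{\theta_0}\cdot q_{\theta_0}=0$ and $p_0\cdot q_{\theta_0}=1$, there is a constant $C$ with
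\begin{equation}\label{eq:drift}
|\g(t)-\g(0)-tq_{\theta_0}|\le C\qquad\text{for all }t\ge0 .
\end{equation}
Fix $\tau\ge(1+\beta(C+3))/\e$ such that $\g(\tau)$ lies on an edge.

\emph{The modification:} The path $\g([0,\tau])$ consists of finitely many segments, each crossing one triangle. Two of them which project into the same triangle of $\T^2$ are parallel, so their projections coincide or are disjoint. We thus have finitely many pairwise disjoint open segments in $\T^2$.

Consider one of them, and let $v$ be the state of its triangle. Take $g$ from Definition \ref{def:stable} ii), and $0<\eta<1$ such that $v+g\omega\in\cO$ for $|\omega|\le\eta$. Remove a short piece at each end of the segment. In coordinates $(x_1,x_2)$ along $(\xi,\nu)$, what remains is $[0,l]\times\{0\}$. For small $\rho$ the rectangles $Q=[0,l]\times[-\rho,\rho]$ lie inside their open triangles, are pairwise disjoint, and have total area less than $\e$. On $Q$ define
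\[
\kappa:=\eta\min\{x_1,\ l-x_1,\ \rho-|x_2|\},\qquad\chi:=\max\{-\kappa,\min\{x_2,\kappa\}\}.
\]
Extend $\chi$ by zero to $\T^2$. It is continuous and piecewise affine, and almost everywhere in $Q$ either $D\chi=\nu$ or $|D\chi|=\eta$. The first alternative holds on
\[
Q':=[\rho,l-\rho]\times[-\eta\rho/2,\eta\rho/2].
\]
Let $\phi'_\theta$ be $\phi_\theta$ plus the sum of the terms $g_\theta\chi$ over all the rectangles. After refining the triangulation, $\phi'$ is a configuration satisfying i), and
\[
c_{\phi'}\le(1+\e)T(v,\xi)\qquad\text{a.e. on }Q' .
\]

\emph{The estimate:} Let $a$ be as in ii), and let $w$ be a subsolution of slope $p$. We integrate $|Dw|\le c$ over $Q'$ and use that $w$ is $\beta$-Lipschitz on the two short sides. This gives
\[
w(l-\rho,0)-w(\rho,0)\le(1+\e)\,l\,T(v,\xi)+\beta\rho+\frac{\delta}{\eta\rho}.
\]
On the rest of $\g([0,\tau])$ we use only the Lipschitz bound. The sum of the numbers $l\,T(v,\xi)$ over all segments of the path is at most $u(\g(\tau))-u(\g(0))=\tau$. We choose first the removed ends, then $\rho$, and then $\delta$ small enough, all independently of $a$ and $w$, and obtain
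\[
w(\g(\tau))-w(\g(0))\le(1+\e)\tau+1 .
\]
Now $|p|\le\beta$, and the periodic function $w-p\cdot x$ has oscillation at most $3\beta$. By \eqref{eq:drift} and the choice of $\tau$,
\[
\tau\,p\cdot q_{\theta_0}\le(1+\e)\tau+1+\beta(C+3)\le(1+2\e)\tau .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $D\subset\R^2$ be a body.
\begin{itemize}
\item[i)] If $D$ is a polygon, then $D=D_a$ for some speed $a$ if and only if at least two pairs of opposite vertices of $D$ are rational.
\item[ii)] If the segments in $\partial D^\circ$ do not exhaust its length, then $D=D_a$ for some speed $a$. In particular this holds whenever $\partial D$ is $C^1$.
\end{itemize}
\end{theorem}
\begin{proof}
Necessity in i) is Theorem \ref{thm:obs}. If $\partial D$ is $C^1$, then $D$ has no corners and $\mu=\mu_d$. It remains to construct $a$ in situations (P) and (C), with $S=D^\circ$. A stable set is provided by Proposition \ref{prop:P} or Proposition \ref{prop:C}.

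Let $\Theta_0=\Theta$ in situation (P), and let $\Theta_0$ be a countable dense subset of $\Theta$ in situation (C). In both cases
\begin{equation}\label{eq:S}
S=\{p:\ |p\cdot q_\theta|\le1\text{ for all }\theta\in\Theta_0\}.
\end{equation}
Let $(\theta_n)_{n\ge1}$ run through $\Theta_0$, taking each value infinitely often. Start from $\phi^0_\theta(x)=e_\theta\cdot x$. Apply Proposition \ref{prop:step} to $\phi^{n-1}$ and $\theta_n$, with $\e_n$ so small that
\[
\e_n\le2^{-n},\qquad\beta\e_n\le2^{-n}\delta_j\quad\text{for all }1\le j<n,
\]
and call the result $\phi^n$ and $\delta_n$. By the Borel--Cantelli lemma, almost every point is affected by only finitely many steps. Hence $c_{\phi^n}$ converges a.e. to a periodic function $c$ with $\alpha\le c\le\beta$, and
\[
\|c-c_{\phi^n}\|_{L^1(\T^2)}\le\sum_{j>n}\beta\e_j\le\delta_n .
\]
Put $a:=1/c$.

Let $p\in S$, and write $p=\int s(\theta)e_\theta\,d\mu$ with $|s|\le1$. The functions $u^n_s$ in \eqref{eq:us} are $\beta$-Lipschitz and have slope $p$, and their gradients converge almost everywhere. After subtracting constants they converge to a function of slope $p$ whose gradient is bounded by $c$. Thus $S\subset S_a$.

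Conversely, let $p\in S_a$. Proposition \ref{prop:step} ii) gives $p\cdot q_{\theta_n}\le1+2\e_n$ for every $n$. So $p\cdot q_\theta\le1$ for all $\theta\in\Theta_0$, and the same holds for $-p$. By \eqref{eq:S} we conclude that $S_a=S$, that is, $D_a=D$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} produces fronts with irrational corners, so the theorem of \cite{ty} does not extend to measurable speeds. By Remark \ref{rem:usc}, the corresponding speeds are not even upper semicontinuous. The class of fronts is also neither open nor closed for the Hausdorff distance: it contains the dense set of $C^1$ bodies, and it misses the dense set of polygons all of whose vertices are irrational.
\end{remark}

\begin{remark}
We have not decided the case in which $\mu$ is purely atomic with infinitely many atoms. The induction in Theorem \ref{thm:obs} needs finitely many sides, and the lower bounds in section \ref{sec:states} need either finitely many atoms or a nonatomic part.
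\end{remark}

\end{document}
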